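\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\LI}{\mathscr{L}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
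\newcommand{\sa}{\mathsf{a}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Chern--Simons electrodynamics from a spectral gap]{Chern--Simons electrodynamics of interacting insulators, to all orders, from a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the macroscopic electrodynamics of an insulator from its many-body Schr\"odinger dynamics. We consider lattice fermions in any dimension, with finite-range interactions of any strength, and assume a bulk gap only in the absence of the external field. In weak, slowly varying electric and magnetic fields, with no bound on the potentials, the state is a local function of the field to all orders in the field strength $\eps$, for times as long as any power of $1/\eps$. The time-smeared currents have no fluctuations at any order. For periodic systems, the currents and the vacuum amplitude are generated by an effective action made of Chern--Simons terms and a local gauge-invariant Lagrangian. In particular, the response to constant fields is a polynomial of degree at most $d/2$, with no power-law corrections. In two dimensions we also prove the St\v{r}eda formula to all orders without periodicity.
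\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The macroscopic theory of a two-dimensional insulator rests on the constitutive relations
\begin{equation}\label{eq:const}
\rho=\rho_0+\sigma B-\nabla\cdot P,\qquad
j=\sigma E^\perp+\partial_tP+\nabla^\perp M,
\end{equation}
where $v^\perp=(v_2,-v_1)$. The polarization $P$ and the magnetization $M$ are local, nonlinear and material-dependent functions of the electromagnetic field $F=\di A$. The remaining response is exactly linear and is described by one number, the Hall conductivity $\sigma$. These relations come from varying the effective action
\begin{equation}\label{eq:action}
W[A]=\int\Big(\rho_0A_0\,\vol+\frac{\sigma}{2}\,A\wedge\di A+L(F,\partial F,\dots)\,\vol\Big).
\end{equation}
The field-theoretic explanation of the precision of the quantum Hall effect starts from \eqref{eq:action}; see \cite{FK,FS,Fr,Wi}. Fr\"ohlich and collaborators obtained the Chern--Simons term in the scaling limit from gauge invariance and assumed cluster properties of the current correlations. Coleman and Hill \cite{CH} showed in diagrammatic perturbation theory how Ward identities and analyticity protect it. The mathematical problem is to derive \eqref{eq:const} and \eqref{eq:action} from the real-time dynamics of a gapped Hamiltonian.

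Rigorous many-body results cover the electric part of this problem. Klein and Seiler \cite{KS} and Bachmann, De Roeck, Fraas and Lange \cite{BDFL} excluded power-law corrections to the Hall conductance in Laughlin's flux-threading setup \cite{La}, assuming that the gap stays open during the process. Marcelli and Monaco \cite{MM} treated a uniform electric field of strength $\eps$ acting on independent electrons in a crystal. They proved $j=\sigma E^\perp+\Or(\eps^\infty)$ in the \emph{non-equilibrium almost-stationary state} (NEASS) of Teufel \cite{Te}. The work closest to ours is that of Wesle, Marcelli, Miyao, Monaco and Teufel \cite{WMMMT}, who proved the same for periodic interacting fermions with a bulk gap. The underlying adiabatic theorems \cite{BDF,MT,Te,HT} require a gapped family of Hamiltonians, to which one may add small local terms and slowly varying scalar potentials.

A magnetic field is not a perturbation of this kind. However weak it is, it changes the hopping terms by order one once it extends over a large region, and the perturbed Hamiltonian is not known to be gapped in general. There is also a topological obstruction. If $\sigma\neq0$, then \eqref{eq:const} says that a uniform magnetic field changes the density. The usual NEASS is obtained from the ground state by the flow of a bounded, charge-conserving interaction, and such a flow preserves the density. For independent electrons, weak magnetic fields can be handled by one-body methods \cite{Ne,PST,CPT}. For the weakly interacting Hofstadter model, where gapped ground states are available at nearby values of the field, the constancy of $\sigma$ is proved in \cite{MMMTW}. For general gapped states, Kapustin and Sopenko \cite{KaSo} relate $\sigma$ to the charge of a point flux.

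\medskip

Here we derive \eqref{eq:const} and \eqref{eq:action}, as asymptotic series, from the gap at zero external field alone. There are three results.
\begin{enumerate}
\item \emph{Local response} (Theorem~\ref{thm:neass}). Let $|\partial_t^kF|\le C_k\eps^{1+k}$. Up to any time $\eps^{-M}$, local expectations are given to all orders by explicit local functionals of $F$, and time-smeared currents have variance $\Or(\eps^\infty)$. The potentials may be unbounded and no periodicity is needed. In particular, every gapped ground state has a NEASS in uniform electric and magnetic fields.
\item \emph{Effective action} (Theorem~\ref{thm:action}). For periodic systems in any dimension $d$, the currents and the phase of the vacuum amplitude are generated, to all orders, by Chern--Simons terms $A\wedge F^n$ with $2n\le d$ and a local Lagrangian. For constant fields in $d=2$ this gives
\begin{equation}\label{eq:exact}
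\rho=\rho_0+\sigma B+\Or(\eps^\infty),\qquad j=\sigma E^\perp+\Or(\eps^\infty).
\end{equation}
The case $B=0$ is the linearity statement of \cite{MM,WMMMT}.
\item \emph{St\v{r}eda formula} (Theorem~\ref{thm:streda}). In $d=2$, without periodicity, a weak field of total flux $\Phi$ binds the charge $\sigma\Phi+\Or(\eps^\infty)$, even when $\Phi$ is as large as a power of $1/\eps$.
\end{enumerate}

The main difficulty is the first result. There is no global approximate solution to compare with, and iterating local approximations multiplies the error at each step. Two ideas overcome this.
\begin{enumerate}[label=(\alph*)]
\item In a state that looks locally adiabatic, time-smeared currents act as numbers (Lemma~\ref{lem:noise}). Currents generate variations of the potential, so the final state does not change when the history of the potential is deformed.
\item During a time $T'$, only a ball of radius $\Or(T')$ matters to a given observer. In this ball the field can be switched off and on again in a time $T\ll T'$, at the price of a stronger, but still weak, electric field. By (a) we may insert such interruptions. This reduces the time scale $T'$ to the time scale $T$, with errors that add instead of multiplying (Proposition~\ref{prop:ind}).
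\end{enumerate}
The other ingredients are known: the superadiabatic recursion \cite{BDF,Te}, the quasi-local inverse of the Liouvillian \cite{HW,BMNS}, and the covariant Poincar\'e lemma \cite{BDK,BBH}. We include proofs of the versions that we use.

Our results concern finite-range lattice models at zero temperature. They apply equally to integer and fractional phases, and they do not address which values $\sigma$ can take; for this see \cite{HM,KaSo}. Continuum models and mobility gaps are not treated.

\medskip

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:neass}, \ref{sec:action} and~\ref{sec:streda} prove the three results in turn. The two Appendices deal with the inverse Liouvillian and with the covariant Poincar\'e lemma.

\section{Model and mathematical framework}\label{sec:model}

\subsection{Observables and gapped ground states}

Consider the CAR algebra of fermions on $\Z^d$ with finitely many orbitals per site, and let $n_x$ be the number operator at $x$. We work in the subalgebra $\Al$ of \emph{neutral} observables, those invariant under global gauge transformations. We write $\Al(x,r)$ for the neutral observables supported in the ball of radius $r$ about $x$. Neutral observables with disjoint supports commute.

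\begin{assumption}\label{ass}
The following hold throughout.
\begin{enumerate}[label=$(\mathrm H_{\arabic*})$]
\item The Hamiltonian is $H=\sum_xh_x$, with $h_x=h_x^*\in\Al(x,r_0)$ for a fixed $r_0$ and $\sup_x\norm{h_x}<\infty$.
\item There are a state $\omega$ on $\Al$ and a number $g>0$ such that, for all local $O\in\Al$,
\[
\omega(O^*[H,O])\ge g\big(\omega(O^*O)-|\omega(O)|^2\big).
\]
\end{enumerate}
\end{assumption}

This is the usual bulk gap condition, required only for neutral excitations. It holds for band insulators and for the weakly interacting Hofstadter model; see \cite{WMMMT}. Let $\tau_t$ be the dynamics generated by $\LI:=\iu[H,\cdot\,]$. In the GNS representation of $\omega$, with cyclic vector $\Omega$, it is implemented by an operator $H_\omega$ with
\[
H_\omega\Omega=0,\qquad H_\omega\ge g\,(1-|\Omega\rangle\langle\Omega|).
\]
We omit the representation from the notation.

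We call the system \emph{periodic} if there are automorphisms $T_x$ of $\Al$, $x\in\Z^d$, such that $T_x\Al(y,r)=\Al(x+y,r)$, $T_xn_y=n_{x+y}$, $T_xh_y=h_{x+y}$ and $\omega\circ T_x=\omega$. Magnetic translations are allowed, so $H$ may contain a background field of any flux.

\subsection{Electromagnetic fields}

A \emph{potential} is a smooth real one-form $A=A_0\di t+A_i\di x^i$ on $\R^{1+d}$. Its field $F=\di A$ has electric part $E_i=\partial_iA_0-\partial_tA_i$ and magnetic part $B=(F_{ij})$. Repeated indices are summed, and $\vol=\di t\wedge\di x^1\wedge\dots\wedge\di x^d$.

For a real function $\chi$ on $\Z^d$, let $\gamma_\chi$ be the automorphism given on local observables by conjugation with $\exp(\iu\sum_y\chi(y)n_y)$. Constant functions act trivially on $\Al$. We write $\gamma_{t,x}$ for $\gamma_\chi$ with $\chi(y)=\int_x^yA(t)$, the integral being along the straight segment. The Peierls substitution is
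\[
H[A](t)=\sum_xh_x[A](t),\qquad h_x[A](t):=\gamma_{t,x}(h_x)-A_0(t,x)\,n_x .
\]
The choice $A=\eps x^2\di t$ gives the linear potential of \cite{MM}.

The \emph{radial gauge} about $x$ is $A^x:=A-\di\chi_x$, where $\chi_x(t,y)=\int_x^yA(t)+\int_0^tA_0(s,x)\di s$. With $y_u=x+u(y-x)$,
\begin{equation}\label{eq:radial}
\begin{aligned}
A_0^x(t,y)&=\int_0^1(y-x)^jE_j(t,y_u)\,\di u,\\
A^x_i(t,y)&=\int_0^1u\,(y-x)^jF_{ji}(t,y_u)\,\di u .
\end{aligned}
\end{equation}
We put $V^x_y:=h_y[A^x]-h_y$ and, formally, $V^x:=\sum_yV^x_y$. These depend only on $F$.

\begin{definition}
A family of potentials $A=A^\eps$, $0<\eps\le1/2$, or its field, is \emph{admissible} if there are constants $C_k$ such that $\sup|\partial_t^kF|\le C_k\eps^{1+k}$ for all $k\ge0$.
\end{definition}

No bound on $A$ or on the spatial derivatives of $F$ is imposed. Since $\eps$ can be replaced by a power of itself, the strength and the frequency of the field may be any two positive powers of a small parameter.

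\subsection{Dynamics and currents}

The Hamiltonian $H[A]$ generates automorphisms $\tau^A_{s,t}$, with $\partial_t\tau^A_{s,t}(O)=\tau^A_{s,t}(\iu[H[A](t),O])$ for local $O$. A \emph{solution} for $A$ is a family of states with $\nu_t=\nu_s\circ\tau^A_{s,t}$. In that case $\nu_t\circ\gamma_{\chi(t)}^{-1}$ is a solution for $A+\di\chi$.

We use the Lieb--Robinson bound in the following form \cite{LR,NSY}. Let $O\in\Al(x,r)$, and let $\tau'$ be generated by those terms $\gamma_{t,y}(h_y)$ and $-A_0(t,y)n_y$ that are supported within distance $r+u$ of $x$. Then
\begin{equation}\label{eq:LR}
\norm{\tau^A_{s,t}(O)-\tau'_{s,t}(O)}\le C(1+r)^d\,\eu^{v|t-s|-u}\norm O .
\end{equation}
The constants $C$ and $v$ do not depend on $A$. Indeed, a gauge transformation removes the on-site terms, and the other terms have the norms and supports of the $h_y$.

The current tested against a smooth one-form $a$ is
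\begin{equation}\label{eq:current}
\begin{aligned}
j_{t,x}[a]&:=-\partial_\lambda h_x[A+\lambda a](t)\big|_{\lambda=0}\\
&\phantom{:}=\gamma_{t,x}\Big(a_0(t,x)n_x+\iu\Big[h_x,\sum_yn_y\int_x^ya(t)\Big]\Big).
\end{aligned}
\end{equation}
Thus $j_{t,x}[\di t]=n_x$, and $j_{t,x}[\di x^i]$ is the current density in direction $i$. For compactly supported $a$ we define the Heisenberg observable
\[
J[a]:=\int\di t\,\sum_x\tau^A_{0,t}\big(j_{t,x}[a]\big).
\]
If $\chi$ has compact support, the integrand of $J[\di\chi]$ is the time derivative of $\tau^A_{0,t}(\sum_x\chi(t,x)n_x)$. Hence
\begin{equation}\label{eq:ward}
J[\di\chi]=0 .
\end{equation}
If $a$ is compactly supported in $(s,t)\times\R^d$ and $|\lambda|\le1$, the interaction picture gives a unitary $U\in\Al$ with
\begin{equation}\label{eq:dyson}
\begin{gathered}
\tau^{A+\lambda a}_{s,t}(O)=U^*\,\tau^A_{s,t}(O)\,U,\\
\norm{U-1-\iu\lambda\,\tau^A_{s,0}(J[a])}\le\kappa\lambda^2 .
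\end{gathered}
\end{equation}
Here $\kappa$ is bounded by a fixed polynomial in $\sup|a|$ and the diameter of $\supp a$.

Finally, for self-adjoint $Y$ let $\Var_\nu(Y)=\nu(Y^2)-\nu(Y)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\nu([Y,O])|\le2\Var_\nu(Y)^{1/2}\norm O .
\end{equation}
It will be essential that this bound does not involve the support of $O$.

\section{Construction of the electromagnetic NEASS to all orders}\label{sec:neass}

\subsection{The local expansion}

Appendix~\ref{app:L} provides bounded, quasi-local, $*$-preserving linear maps $\II,\FF$ on $\Al$ such that
\begin{equation}\label{eq:IF}
\LI\II=\FF-\mathrm{id},\qquad\FF(O)\Omega=\omega(O)\Omega .
\end{equation}
Let $V(t)\in\Al$ be self-adjoint and smooth in $t$. Following \cite{BDF,Te}, define $S_j(t):=\II(R_j(t))$ recursively, where $R_j$ is the coefficient of $\lambda^j$ in
\begin{equation}\label{eq:Z}
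\mathcal Z=\eu^{-\iu\ad_S}(\lambda V)+\sum_{k\ge0}\frac{(-\iu\ad_S)^k}{(k+1)!}\big(\LI S+\lambda\partial_tS\big)
\end{equation}
for $S=\sum_{1\le i<j}\lambda^iS_i$. Thus $R_1=V$. For the full series $S=\sum_i\lambda^iS_i$, the coefficient of $\lambda^j$ in $\mathcal Z$ is $R_j+\LI S_j=\FF(R_j)$. Let $\omega_j(O;V(t))$ be the coefficient of $\lambda^j$ in $\omega(\eu^{-\iu\ad_S}O)$. It depends on $V$ and its derivatives at time $t$. For example,
\[
\omega_0(O;V)=\omega(O),\qquad\omega_1(O;V)=-\iu\,\omega([\II(V),O]).
\]

A \emph{word} is a multilinear expression built with $\II$, $\FF$ and $\iu[\cdot,\cdot]$, in which each argument occurs once. By \eqref{eq:IF} and induction, $\omega_j(O;V)$ is a fixed finite linear combination of terms
\begin{equation}\label{eq:words}
\omega\big(w(O,\partial_t^{k_1}V,\dots,\partial_t^{k_n}V)\big),\qquad\sum_{i=1}^n(1+k_i)=j,
\end{equation}
with $w$ a word. We define $\omega_j(O;V^x)$ by inserting $V^x=\sum_yV^x_y$ and expanding. For admissible fields, \eqref{eq:radial} gives
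\[
\norm{\partial_t^kV^x_y}\le C\eps^{1+k}(1+|y-x|)^{1+k}.
\]
By Lemma~\ref{lem:words}, words decay faster than any power of the distances between their arguments. So, for $O\in\Al(x,r)$ with $r$ fixed, the sums converge absolutely and $\omega_j(O;V^x)=\Or(\eps^j)\norm O$. The terms containing some $V_y^x$ with $|y-x|\ge u$ contribute $\Or(u^{-\infty})\norm O$. In this sense $\omega_j(O;V^x(t))$ is a local functional of $F$ near $(t,x)$.

\begin{theorem}\label{thm:neass}
Let $A$ be admissible. There is a solution $\nu_t=\nu_t^\eps$ for $A$ with the following properties, for all $M,N,r\in\N$.
\begin{enumerate}[label=(\roman*)]
\item For $0\le t\le\eps^{-M}$, $x\in\Z^d$ and $O\in\Al(x,r)$,
\[
\Big|\nu_t(\gamma_{t,x}(O))-\sum_{j=0}^N\omega_j(O;V^x(t))\Big|\le C\eps^{N+1}\norm O .
\]
\item Let $a$ be supported in the product of $[0,\eps^{-M}]$ and a ball of radius $\eps^{-M}$, with $\sup|\partial_t^ka|\le C_k'\eps^k$ for all $k\ge0$. Then $\Var_{\nu_0}(J[a])\le C\eps^N$.
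\end{enumerate}
If $A=0$ for $t\le0$, these statements hold for the solution with $\nu_0=\omega$. The constants $C$ depend on $A$ and $a$ only through the $C_k$ and $C'_k$.
\end{theorem}

For a time-independent field, the sum in (i) does not depend on $t$, so the state is almost stationary. The rest of this Section proves the Theorem.

\subsection{Weak fields and adapted states}

We use a large auxiliary length $\ell$, which will be $\eps^{-1/(2d+4)}$ in the end. All data (potentials, states, points) may depend on $\ell$. A quantity is \emph{negligible} if it is $\Or(\ell^{-q})$ for every $q$. An estimate ``for $y=x+\Or(T)$'' holds uniformly in $|y-x|\le CT$, for every fixed $C$. We write
\[
\mu\approx_{x,T}\nu\quad\text{if }\ \norm{(\mu-\nu)|_{\Al(x,CT)}}\text{ is negligible for every fixed }C .
\]
Statements proved for arbitrary $\ell$-dependent data are automatically uniform over any set of data on which their hypotheses are uniform. To see this, apply them to data that nearly maximize the error for each $\ell$. We use this without further comment.

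Let $T\ge\ell$ be a power of $\ell$. The bound \eqref{eq:LR} has the following consequence.
\begin{enumerate}[label=(LR)]
\item Suppose that two potentials agree at the points $(s,x)+\Or(T)$ and that corresponding solutions satisfy $\mu_s\approx_{x,T}\nu_s$. Then $\mu_t\approx_{x,T}\nu_t$ for $t=s+\Or(T)$.
\end{enumerate}

\begin{definition}
A potential is \emph{weak on scale $T$ at $z\in\R^{1+d}$} if, at the points $z+\Or(T)$ and for every $k\ge0$,
\begin{equation}\label{eq:weak}
|\partial_t^kE|=\Or(\ell^{-2d-3-k}),\qquad|\partial_t^kB|=\Or(\ell^{-2d-4-k}).
\end{equation}
A potential $A'$ is \emph{small} if its support in space-time has diameter $\Or(\ell^2)$ and $\sup|\partial_t^kA'|=\Or(\ell^{-2d-1-k})$ for every $k\ge0$.
\end{definition}

The factor $\ell$ between the two bounds in \eqref{eq:weak} will drive the induction. For a small potential, $V=H[A']-H$ is a sum of $\Or(\ell^{2d})$ terms, so $\norm{\partial_t^kV}=\Or(\ell^{-1-k})$. Ordinary adiabatic theory then applies in the GNS space.

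\begin{lemma}\label{lem:adiab}
Let $A'$ be small. Let $\psi(t)$ solve $\iu\partial_t\psi=(H_\omega+V(t))\psi$, with $\psi=\Omega$ before the support of $A'$. Then, for every $N$ and uniformly in $t$ and $O\in\Al$,
\[
\langle\psi(t),O\psi(t)\rangle=\sum_{j=0}^N\omega_j(O;V(t))+\Or(\ell^{1-N})\norm O .
\]
After the support of $A'$, $\psi(t)$ is a multiple of $\Omega$ up to a negligible error.
\end{lemma}

\begin{proof}
By induction, $\partial_t^kS_j$ and $\partial_t^k\LI S_j$ have norm $\Or(\ell^{-j-k})$. Take $S=\sum_{j\le N}S_j$ and $\lambda=1$ in \eqref{eq:Z}. Then
\[
(H_\omega+V-\iu\partial_t)\,\eu^{\iu S}\Omega=\eu^{\iu S}\mathcal Z\Omega,\qquad
\mathcal Z=\sum_{j=1}^N\FF(R_j)+\Or(\ell^{-N-1}).
\]
By \eqref{eq:IF}, the sum maps $\Omega$ to a real multiple of $\Omega$. Duhamel's formula, over a time $\Or(\ell^2)$, shows that $\psi(t)$ equals $\eu^{\iu S(t)}\Omega$ up to a phase and an error $\Or(\ell^{1-N})$. After the support of $A'$ we have $S=0$, and the error stops growing. Both claims follow.
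\end{proof}

Suppose that $A=A'+\di\chi$ on the space-time ball of radius $c\ell^2$ about $z=(t,x)$, where $A'$ is small, $\chi$ is smooth on $\R^{1+d}$, and $c>0$ is independent of $\ell$. With $\psi$ as above, we call
\[
\pi_s(O):=\langle\psi(s),\gamma_{\chi(s)}^{-1}(O)\,\psi(s)\rangle
\]
a \emph{reference solution} for $A$ at $z$. It is an exact solution for $A'+\di\chi$. It is also a reference solution at all points $z+\Or(\ell)$.

If $A$ is weak on scale $\ell^2$ at $z$, a reference solution exists. Take $\chi=\chi_x$ and $A'=\zeta A^x$, where $\zeta$ is a fixed cutoff function, centred at $z$ and dilated by $\ell^2$. This $A'$ is small by \eqref{eq:radial}. We call this choice the \emph{standard} one.

\begin{lemma}\label{lem:unique}
Any two reference solutions for $A$ at $(t,x)$ satisfy $\pi_t\approx_{x,\ell}\tilde\pi_t$.
\end{lemma}

\begin{proof}
Let them come from $(A',\chi')$ and $(A'',\chi'')$. Adding a constant to $\chi''$, we may assume that $\xi=\chi'-\chi''$ vanishes at $(t,x)$. On a ball of radius $c\ell^2$ we have $\di\xi=A''-A'$, hence $\partial_t^k\xi=\Or(\ell^{1-2d-k})$ for $k\ge0$.

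Let $\zeta$ be a dilated cutoff, supported in this ball and equal to $1$ on the ball of half the radius. Then $A'+\di(\zeta\xi)$ is small. By gauge covariance, the pair $(A'+\di(\zeta\xi),\chi'-\zeta\xi)$ defines exactly the same solution as $(A',\chi')$. So we may assume that the two pairs coincide on the smaller ball.

Apply Lemma~\ref{lem:adiab} to both pairs, with $O\in\Al(x,C\ell)$. The two expansions differ by polynomially many words, each having an argument at distance at least $c\ell^2/3$ from $x$. These are negligible by Lemma~\ref{lem:words}. As $N$ is arbitrary, the claim follows.
\end{proof}

\begin{definition}
Let $A$ be weak on scale $\ell^2$ at $(t,x)$. A state $\nu$ is \emph{adapted} to $A$ at $(t,x)$ if $\nu\approx_{x,\ell}\pi_t$ for one, and hence every, reference solution at $(t,x)$.
\end{definition}

This notion is gauge covariant. By Lemma~\ref{lem:adiab}, applied to the standard choice, it depends only on the restriction of $A$ to an arbitrarily short time interval about $t$. In particular, if $A$ vanishes near time $t$, then being adapted at $(t,x)$ means $\nu\approx_{x,\ell}\omega$.

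\subsection{Two lemmas on fluctuations}

\begin{lemma}\label{lem:noise}
Let $a$ have support of diameter $\Or(\ell^K)$ and satisfy $\sup|\partial_t^ka|=\Or(\ell^{K-k})$ for some fixed $K$ and all $k$. Let $\nu_t$ be a solution for $A$. Suppose that $\nu_t$ is adapted at $(t,y)$ whenever $(t,y')\in\supp a$ and $y$ is a lattice point nearest to $y'$. Then $\Var_{\nu_0}(J[a])$ is negligible.
\end{lemma}

\begin{proof}
The standard deviation is a seminorm. A smooth partition of unity on scale $\ell$ splits $a$ into polynomially many pieces. After dividing by $\ell^K$, we may therefore assume that $a$ is supported within $\Or(\ell)$ of a point $(t,y)$ at which $\nu_t$ is adapted, and that $\partial_t^ka=\Or(\ell^{-k})$.

We must bound the variance of $Y=\tau^A_{t,0}(J[a])$ in $\nu_t$. The norm of $Y$ is polynomial in $\ell$. Choose a reference solution at $(t,y)$, given by $(A',\chi)$. By \eqref{eq:LR}, up to negligible errors, $Y$ belongs to $\Al(y,C\ell)$ and is unchanged when $A$ is replaced by $A'+\di\chi$. We may thus replace $\nu_t$ by $\pi_t$. By gauge covariance, it remains to treat the case where $A=A'$ is small and the state is $\omega$ at a time $s$ before the supports of $A'$ and $a$.

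Let $\lambda=\ell^{-q}$ with $q\ge2d+1$. Then $A'+\lambda a$ is also small. By Lemma~\ref{lem:adiab}, both evolutions return $\Omega$ to a multiple of itself, up to negligible errors. The same is then true of the unitary $U$ in \eqref{eq:dyson}. Dividing by $\lambda$, we find that the component of $\tau^{A'}_{s,0}(J[a])\Omega$ orthogonal to $\Omega$ has norm at most $\kappa\ell^{-q}$ plus a negligible term. Here $\kappa$ is polynomial in $\ell$ and independent of $q$, and $q$ is arbitrary.
\end{proof}

The next Lemma turns information on scale $\ell$ into stationarity on much larger scales. The regrouping of $H$ in its proof goes back to \cite[Appendix D]{Ki}.

\begin{lemma}\label{lem:stat}
Let $T\ge\ell$ be a power of $\ell$. If $\mu\approx_{y,\ell}\omega$ for $y=x+\Or(T)$, then $\mu\circ\tau_t\approx_{x,T}\mu$ for $t=\Or(T)$.
\end{lemma}

\begin{proof}
Let $O\in\Al(x,CT)$, $\norm O\le1$ and $|t|\le CT$. Recall from Appendix~\ref{app:L} that $\FF=\int f(u)\tau_u\,\di u$, with $f$ a Schwartz function of integral one. Hence
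\[
\sum_y\iu[\FF(h_y),\tau_t(O)]=\int f(u)\,\tau_u\big(\LI\tau_{t-u}(O)\big)\di u=\partial_t\tau_t(O).
\]
By \eqref{eq:LR} the sum converges absolutely, and the terms with $|y-x|\ge C'T$ have a negligible sum if $C'$ is large.

For the other terms, note that $\FF(h_y)$ has variance zero in $\omega$ and lies in $\Al(y,C''\ell)$ up to a negligible error. So its variance in $\mu$ is negligible. By \eqref{eq:CS}, $\partial_t\mu(\tau_t(O))$ is negligible, and we integrate over $t$.
\end{proof}

\subsection{Induction on the time scale}

\begin{proposition}\label{prop:ind}
Let $T=\ell^p$ with $p\ge1$ an integer. Let $A$ be weak on scale $\max(T,\ell^2)$ at $(t_0,x)$, and let $\nu_t$ be a solution for $A$. Suppose that $\nu_{t_0}$ is adapted at $(t_0,y)$ for $y=x+\Or(T)$. Then $\nu_t$ is adapted at $(t,y)$ for $0\le t-t_0=\Or(T)$ and $y=x+\Or(T)$.
\end{proposition}

\begin{proof}
For $p=1$, take a reference solution $\pi$ at $(t_0,x)$. By (LR), $\nu_t\approx_{x,\ell}\pi_t$ for $t=t_0+\Or(\ell)$. Since $\pi$ is a reference solution at all the points concerned, the claim follows.

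Assume the statement for $T$. We prove it for $T'=\ell T$. We may suppose that $t_0=0$ and, by gauge covariance, that $A=A^x$.

\smallskip
\emph{Step 1: switching the field.} By \eqref{eq:radial} and \eqref{eq:weak}, at the points $(0,x)+\Or(T')$ we have
\begin{equation}\label{eq:Abound}
\begin{aligned}
|\partial_t^kA_i|&=\Or(T'\ell^{-2d-4-k})=\Or(T\ell^{-2d-3-k}),\\
|\partial_t^kA_0|&=\Or(T'\ell^{-2d-3-k}).
\end{aligned}
\end{equation}
Let $\theta(t)$ be any function with $\theta^{(k)}=\Or(T^{-k})$ for all $k\ge0$. The potential $\theta A$ has magnetic field $\theta B$ and electric field $\theta E_i-\theta'A_i$. Since $T\ge\ell$, \eqref{eq:Abound} shows that $\theta A$ is again weak on scale $T'$ at $(0,x)$. The induction hypothesis therefore applies to $\theta A$ on time intervals of length $2T$, about any of the points $(0,x)+\Or(T')$.

Fix a smooth $\vartheta\colon\R\to[0,1]$ with $\vartheta(s)=0$ for $s\le1/3$ and $\vartheta(s)=1$ for $s\ge2/3$. Put $\theta_k(t)=\vartheta(t/T-k)$. Let $\mu$ be the state obtained by evolving $\nu_0$ up to time $T$ with the potential $(1-\theta_0)A$, which switches the field off. By the induction hypothesis and Lemma~\ref{lem:stat},
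\begin{equation}\label{eq:mu}
\mu\approx_{y,\ell}\omega\ \text{ for }y=x+\Or(T'),\qquad\mu\circ\tau_T\approx_{x,T'}\mu .
\end{equation}

Put $\mu^0_t=\nu_t$. For $1\le k=\Or(\ell)$, let $\mu^k_t$ be the solution for $\theta_kA$ with $\mu^k_{kT}=\mu$. Thus the field is switched on again at time $kT$, always starting from the same state $\mu$. For $t\ge(k+1)T$, the family $\mu^k_t$ is a solution for $A$. By the induction hypothesis,
\begin{equation}\label{eq:muk}
\begin{gathered}
\mu_t^k\text{ is adapted to $A$ at }(t,y)\\
\text{for }(k+1)T\le t\le(k+2)T,\quad y=x+\Or(T').
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: independence of the history.} We claim that, for $0\le k=\Or(\ell)$,
\begin{equation}\label{eq:claim}
\mu^k_{(k+2)T}\approx_{x,T'}\mu^{k+1}_{(k+2)T}.
\end{equation}
Put $a=(\theta_{k+1}-\theta_k)A$, which is supported in the times $(kT,(k+2)T)$. For $\lambda\in[0,1]$, let $\nu_t^\lambda$ be the solution on $[kT,(k+2)T]$ for the potential $A^\lambda$, where
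\[
\begin{aligned}
A^\lambda&=A+\lambda a,&\nu^\lambda_0&=\nu_0&&\text{if }k=0,\\
A^\lambda&=\theta_kA+\lambda a,&\nu^\lambda_{kT}&=\mu&&\text{if }k\ge1 .
\end{aligned}
\]
For $\lambda=0$, the final state is the left-hand side of \eqref{eq:claim}. For $\lambda=1$ and $k=0$, it is exactly the right-hand side. For $\lambda=1$ and $k\ge1$, the state at time $(k+1)T$ is $\mu\circ\tau_T$. By \eqref{eq:mu} and (LR), the final state is then $\approx_{x,T'}$ the right-hand side.

Fix $O\in\Al(x,CT')$ with $\norm O\le1$, and put $u(\lambda)=\nu^\lambda_{(k+2)T}(O)$. It remains to show that $u(1)-u(0)$ is negligible. Every $A^\lambda$ is of the form $\theta A$ considered in Step~1. By the induction hypothesis, $\nu_t^\lambda$ is adapted to $A^\lambda$ throughout the time interval, for $y=x+\Or(T')$.

Let $\zeta$ be a spatial cutoff, equal to $1$ within distance $C'T'$ of $x$ and to $0$ beyond $2C'T'$. Let $\delta=1/\lceil\ell^q\rceil$. If $C'$ is large, \eqref{eq:LR} allows us to replace $A^\lambda+\delta a$ by $A^\lambda+\delta\zeta a$ in computing $u(\lambda+\delta)$, with a negligible error. Then \eqref{eq:dyson} gives
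\[
u(\lambda+\delta)-u(\lambda)=-\iu\delta\,\nu^\lambda_{kT}([Y,O'])+\Or(\delta^2\ell^K)+\text{negligible}.
\]
Here $Y=\tau^{A^\lambda}_{kT,0}(J[\zeta a])$, with the current computed for $A^\lambda$, and $O'=\tau^{A^\lambda}_{kT,(k+2)T}(O)$. The exponent $K$ does not depend on $q$. By \eqref{eq:Abound}, Lemma~\ref{lem:noise} applies to $\zeta a$. So the commutator term is negligible by \eqref{eq:CS}. Summing over the $1/\delta$ increments gives $u(1)-u(0)=\Or(\ell^{K-q})$. As $q$ is arbitrary, \eqref{eq:claim} follows.

\smallskip
\emph{Step 3: summation.} For $t\le2T$ the conclusion is the induction hypothesis. Otherwise let $(m+1)T\le t\le(m+2)T$, with $1\le m=\Or(\ell)$. By \eqref{eq:claim} and (LR), $\mu^k_t\approx_{x,T'}\mu^{k+1}_t$ uniformly in $0\le k<m$. Adding these $\Or(\ell)$ negligible errors yields $\nu_t\approx_{x,T'}\mu^m_t$. We conclude by \eqref{eq:muk}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neass}}

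Set $\ell=\eps^{-1/(2d+4)}$. An admissible potential is then weak on every scale, at every point.

We first find a state $\nu_0$ that is adapted at $(0,y)$, uniformly in $y\in\Z^d$. If $A=0$ for $t\le0$, the standard reference solutions equal $\omega$ at time $0$, and we take $\nu_0=\omega$.

In general, fix an integer $p\ge2$ and put $R=\ell^p$. By \eqref{eq:radial}, the potential $\vartheta(1+t/R)A^x$ is weak on scale $R$ at $(0,x)$. Start from $\omega$ at time $-R$, evolve with this potential up to time $0$, and transform back to the gauge $A$. By Proposition~\ref{prop:ind}, the resulting state $\nu^x$ is adapted to $A$ at $(0,y)$ for $y=x+\Or(R)$.

Tile $\Z^d$ by cubes of side $\lfloor R\rfloor$. On each cube, take the neutral density matrix of $\nu^x$, with $x$ a corner of that cube. These matrices commute, and their products define a state on $\Al$. Let $\nu^{(p)}$ be the average of this state over all shifts of the tiling. A ball of radius $p\ell$ lies in a single cube, except for a fraction $\Or(\ell/R)$ of the shifts. So, on $\Al(y,p\ell)$, the state $\nu^{(p)}$ differs from the standard reference state at $(0,y)$ by at most $K_p\ell^{1-p}$, with $K_p$ independent of $y$ and $\ell$. Let $p(\ell)\to\infty$ so slowly that $K_{p(\ell)}\le\ell$ for large $\ell$. Then $\nu_0=\nu^{(p(\ell))}$ is adapted everywhere.

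By Proposition~\ref{prop:ind}, $\nu_t$ is adapted at $(t,x)$, uniformly in $x$ and in $0\le t\le\eps^{-M}$. Statement (ii) now follows from Lemma~\ref{lem:noise}. For (i), the standard reference solution and Lemma~\ref{lem:adiab} give, for every $N'$,
\[
\nu_t(\gamma_{t,x}(O))=\sum_{j=0}^{N'}\omega_j\big(O;H[\zeta A^x]-H\big)+\Or(\ell^{1-N'})\norm O .
\]
Removing the cutoff $\zeta$ changes only terms at distance at least $c\ell^2$ from $x$, and so causes a negligible error. Choose $N'\ge N$ with $\ell^{1-N'}\le\eps^{N+1}$. The terms with $N<j\le N'$ are $\Or(\eps^{N+1})\norm O$, which proves (i). \qed

\begin{remark}
In a uniform magnetic field, $\nu_0$ is a mixture, and only its local restrictions are canonical. On every ball of radius $\eps^{-M}$, the proof prepares a state with the same local expansion by unitary evolution from $\omega$. We neither assume nor claim that $H[A]$ has a gapped ground state.
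\end{remark}

\section{Validity of the Chern--Simons effective action to all orders}\label{sec:action}

In this Section the system is periodic. Let $\sA$ be a potential whose field $\sF=\di\sA$ is bounded together with all its derivatives. For any one-form $\sa$ put $\sa^\eps_\mu(z):=\sa_\mu(\eps z)$. The potential $A=\sA^\eps$ has field $F(z)=\eps\sF(\eps z)$ and is admissible.

A \emph{local polynomial} is a polynomial with constant coefficients in finitely many derivatives $\partial^\alpha\sF_{\mu\nu}$. We give $\partial^\alpha\sF_{\mu\nu}$ the \emph{weight} $1+|\alpha|$. A \emph{local form} is a differential form whose coefficients are local polynomials. Two such expressions are identified if they agree for all closed $\sF$. Powers of forms are exterior powers.

\begin{theorem}\label{thm:action}
Let the system be periodic. For $n\ge0$ there exist, depending only on the system,
\begin{itemize}
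\item a constant form $c_n$ on $\R^d$ of degree $d-2n$, with $c_n=0$ if $2n>d$,
\item a local polynomial $L_n$ of weight $n$, with $L_0=L_1=0$,
\end{itemize}
with the following properties. Define, for compactly supported $\sA$,
\begin{equation}\label{eq:Wn}
W_n[\sA]=\int\Big(\frac{1}{n+1}\,\sA\wedge\sF^n\wedge c_n+L_n[\sF]\,\vol\Big),
\end{equation}
and let $\sJ_n^\mu[\sF]=\delta W_n/\delta\sA_\mu$ be its Euler--Lagrange expression. Let $\nu_t$ be the solution of Theorem~\ref{thm:neass} for $A=\sA^\eps$, and let $M,N\in\N$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Currents.} For every smooth, compactly supported one-form $\sa$, and uniformly over its translates supported in $[0,\eps^{-M}]\times\R^d$,
\begin{equation}\label{eq:Jexp}
\eps^{d+1}\,\nu_0(J[\sa^\eps])=\sum_{n=0}^N\eps^n\int\sa_\mu\,\sJ_n^\mu[\sF]\,\vol+\Or(\eps^{N+1}).
\end{equation}
The variance of $J[\sa^\eps]$ is $\Or(\eps^\infty)$.
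\item \emph{Vacuum amplitude.} Let $\sA$ have compact support. Let $\Psi[\sA]$ be the GNS vector that evolves from $\Omega$ under $H[\sA^\eps]$, taken at a time after the support. Then
\[
\Psi[\sA]=\exp\Big(\iu\sum_{n=0}^N\eps^{n-d-1}W_n[\sA]\Big)\,\Omega+\Or(\eps^{N-d}).
\]
\item \emph{Constant fields.} Let $F=\eps\sF$ be constant and let $a$ be a constant one-form. Uniformly in $x$ and in $0\le t\le\eps^{-M}$,
\[
\nu_t(j_{t,x}[a])\,\vol=a\wedge\sum_{2n\le d}F^n\wedge c_n+\Or(\eps^\infty).
\]
\end{enumerate}
\end{theorem}

In $d=2$ we have $c_0=\rho_0\,\di x^1\wedge\di x^2$ with $\rho_0=\omega(n_0)$, and $c_1=\sigma$ is a number. Since
\[
a\wedge F=(a_0B+a_1E_2-a_2E_1)\,\vol,
\]
statements (i)--(iii) are \eqref{eq:const}, \eqref{eq:action} and \eqref{eq:exact}. Comparing (iii) with the term $\omega_1$ of Theorem~\ref{thm:neass} identifies $\sigma$ with the Kubo coefficient
\[
\sigma=\sum_yy^2\,\omega\big(\iu\big[\II(n_y),\,\iu[h_0,X^1]\big]\big),\qquad X^1=\sum_yy^1n_y,
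\]
where $y=(y^1,y^2)$. In $d=3$ the response to constant fields is still affine. In $d=4$ and $d=5$ there is one further, quadratic, term. The forms $c_n$ contain no factor $\di t$, so a constant magnetic field alone drives no current, at any order.

We prove the Theorem in three steps. We expand the current, show that the expansion is variational, and then determine its form.

\subsection{The gradient expansion}

\begin{lemma}\label{lem:grad}
There are local polynomials $\sJ_n^\mu$ of weight $n$ for which \eqref{eq:Jexp} holds. They satisfy $\partial_\mu\sJ_n^\mu=0$. For constant $\sF$ and $a$,
\begin{equation}\label{eq:point}
\nu_t(j_{t,x}[a])=\sum_{n=0}^N\eps^na_\mu\sJ^\mu_n[\sF]+\Or(\eps^{N+1}).
\end{equation}
The errors depend only on $M$, $N$, bounds on $\sF$, $\sa$ and their derivatives, and the diameter of $\supp\sa$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:neass}(i) to the observable in \eqref{eq:current}, and put $Z=(\eps t,\eps x)$. Insert the Taylor expansions of $\sa$ and $\sF$ about $Z$ into \eqref{eq:current} and \eqref{eq:radial}, and expand the Peierls phases.

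Each $\partial^\alpha\sF$ comes with a factor $\eps^{1+|\alpha|}$. So the coefficient of $\eps^m$ in $\partial_t^kV^x_y$ is a polynomial of weight $m$ in the derivatives of $\sF$ at $Z$. The coefficients and the remainders grow at most polynomially in $|y-x|$. By Lemma~\ref{lem:words}, they can be summed in \eqref{eq:words}. We obtain
\begin{equation}\label{eq:local}
\nu_t(j_{t,x}[\sa^\eps])=\sum_{m+|\alpha|\le N}\eps^{m+|\alpha|}\big(\partial^\alpha\sa_\mu\;p^\mu_{m,\alpha}[\sF]\big)(Z)+\Or(\eps^{N+1}),
\end{equation}
with $p_{m,\alpha}^\mu$ of weight $m$. By periodicity, its coefficients do not depend on $x$.

The left-hand side and the sum both vanish unless $Z$ is within $\Or(\eps)$ of $\supp\sa$. By Poisson summation, $\eps^{d+1}\int\di t\sum_x$ of a smooth, compactly supported function of $Z$ equals its integral up to $\Or(\eps^\infty)$. Integration by parts gives \eqref{eq:Jexp}, with
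\[
\sJ_n^\mu=\sum_{m+|\alpha|=n}(-\partial)^\alpha p^\mu_{m,\alpha}.
\]
For constant $\sF$ this equals $p^\mu_{n,0}$. As \eqref{eq:local} also holds for constant $\sa$, we get \eqref{eq:point}.

Finally, \eqref{eq:ward} implies $\int\partial_\mu\chi\,\sJ_n^\mu\,\vol=0$ for every test function $\chi$ supported in positive times. Every finite jet of a closed two-form is the jet of some compactly supported $\di\sA$. Hence $\partial_\mu\sJ^\mu_n=0$ identically.
\end{proof}

\subsection{The vacuum amplitude}

For compactly supported $\sA$, use the polynomials of Lemma~\ref{lem:grad} to define
\begin{equation}\label{eq:Wdef}
W_n[\sA]:=\int_0^1\di\lambda\int\sA_\mu\,\sJ_n^\mu[\lambda\sF]\,\vol .
\end{equation}

\begin{lemma}\label{lem:var}
With this definition, Theorem~\ref{thm:action}(ii) holds, and $\sJ_n^\mu=\delta W_n/\delta\sA_\mu$.
\end{lemma}

\begin{proof}
After a time translation, all the potentials below are supported in positive times, and $\nu_0=\omega$. Let $U_\lambda$ be the GNS propagator for $(\sA+\lambda\sa)^\eps$, from time $0$ to a time after all the supports. Let $J_\lambda$ be the current for this potential. By \eqref{eq:dyson} and Theorem~\ref{thm:neass}(ii),
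\[
\partial_\lambda\Psi[\sA+\lambda\sa]=\iu\,U_\lambda J_\lambda[\sa^\eps]\Omega
=\iu\,\omega(J_\lambda[\sa^\eps])\,\Psi[\sA+\lambda\sa]+\Or(\eps^\infty).
\]
Therefore
\begin{equation}\label{eq:phase}
\begin{gathered}
\Psi[\sA+\sa]=\eu^{\iu\varphi(\sA,\sA+\sa)}\,\Psi[\sA]+\Or(\eps^\infty),\\
\varphi(\sA,\sA+\sa):=\int_0^1\omega(J_\lambda[\sa^\eps])\,\di\lambda .
\end{gathered}
\end{equation}
Applying this to the segment from $0$ to $\sA$ and using \eqref{eq:Jexp} proves (ii).

Next, for $s\in[0,1]$ put
\[
\Delta(s)=\varphi(0,s\sA)+\varphi(s\sA,s\sA+s\sa)-\varphi(0,s\sA+s\sa).
\]
By \eqref{eq:phase}, $\Delta(s)$ is within $\Or(\eps^\infty)$ of $2\pi\Z$, uniformly in $s$. It is continuous in $s$ and vanishes at $s=0$. Hence $\Delta(1)=\Or(\eps^\infty)$. Every coefficient in its expansion must vanish, that is,
\[
W_n[\sA+\sa]-W_n[\sA]=\int_0^1\di\lambda\int\sa_\mu\,\sJ_n^\mu[\sF+\lambda\,\di\sa]\,\vol .
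\]
The part linear in $\sa$ is the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:action}}

Define the local $d$-form $\hat\sJ_n$ by $\sa\wedge\hat\sJ_n=\sa_\mu\sJ_n^\mu\,\vol$. It is closed by Lemma~\ref{lem:grad}. Apply Proposition~\ref{prop:poincare} and keep the terms of weight $n$. This gives
\begin{equation}\label{eq:decomp}
\hat\sJ_n=\sF^n\wedge c_n+\di\beta_n .
\end{equation}
Here $c_n$ is a constant form on $\R^{1+d}$ of degree $d-2n$, and $\beta_n$ is a local form of weight $n-1$. We can take $\beta_0=\beta_1=0$. Inserting \eqref{eq:decomp} into \eqref{eq:Wdef} and integrating by parts yields \eqref{eq:Wn}, with
\[
L_n[\sF]\,\vol=\int_0^1\sF\wedge\beta_n[\lambda\sF]\,\di\lambda .
\]
Statements (i) and (ii) now follow from Lemmas~\ref{lem:grad} and~\ref{lem:var} and Theorem~\ref{thm:neass}(ii). For constant $\sF$ we have $\di\beta_n=0$, so (iii) follows from \eqref{eq:point}.

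It remains to show that $c_n$ is a form on $\R^d$. This means $\iota c_n=0$, where $\iota$ is contraction with $\partial_t$. We use the energy balance in a constant field. Let $e_x(t)=\gamma_{t,x}(h_x)$ and $E=E_i\di x^i=-\iota F$. From the equation of motion and \eqref{eq:current},
\[
\partial_t\,\nu_t(e_x)=\sum_y\nu_t(\iu[e_y,e_x])+\nu_t(j_{t,x}[E]).
\]
Average over $x$ in a cube of side $R=\lfloor\eps^{-M}\rfloor$ and over $0\le t\le R$. The left-hand side gives $\Or(1/R)$, since the $e_x$ are uniformly bounded. The commutators give $\Or(1/R)$ too, since by antisymmetry only boundary terms survive. As $M$ is arbitrary, \eqref{eq:point} implies
\[
(\iota\sF)\wedge\sF^n\wedge c_n=0\qquad\text{for all $n$ and all constant }\sF .
\]
The form $\sF^{n+1}\wedge c_n$ has degree $d+2$ and so vanishes. Applying $\iota$ to it, we get $\sF^{n+1}\wedge\iota c_n=0$. If $2n<d$, the powers $\sF^{n+1}$ span the forms of degree $2n+2$, which is complementary to the degree of $\iota c_n$. Hence $\iota c_n=0$. If $2n=d$, then $c_n$ is a number and there is nothing to prove. \qed

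\section{The St\v{r}eda formula without periodicity}\label{sec:streda}

Without periodicity the local response varies from site to site. The relation between total charge and total flux, due to St\v{r}eda \cite{St} at linear order, nevertheless holds to all orders.

\begin{theorem}\label{thm:streda}
Let $d=2$. There is a number $\sigma$, depending only on the system, with the following property. Let $A$ and $\nu_t$ be as in Theorem~\ref{thm:neass}. Let $0\le t\le\eps^{-M}$, and let $D$ be any disc of radius at most $\eps^{-M}$. Suppose that $F(s,y)=0$ whenever $|s-t|\le\eps^{-1}$ and $\dist(y,\partial D)\le\eps^{-1}$. Then
\begin{equation}\label{eq:streda}
\sum_{x\in D}\big(\nu_t(n_x)-\omega(n_x)\big)=\sigma\int_DB(t,y)\,\di y+\Or(\eps^\infty).
\end{equation}
For periodic systems, $\sigma$ is the coefficient $c_1$ of Theorem~\ref{thm:action}.
\end{theorem}

\begin{proof}
For a field with bounded spatial support, put
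\[
Q_N[F](t):=\sum_{x\in\Z^2}\sum_{j=1}^N\omega_j(n_x;V^x(t)).
\]
By \eqref{eq:radial}, $V^x_y=0$ if $|y-x|+r_0$ is smaller than the distance from $x$ to the support of $F$. So the summands decay faster than any power of this distance. We will show that $Q_N$ is almost conserved, and then spread the flux until the response is linear.

\smallskip
\emph{Step 1: conservation.} Let $F$ be admissible and supported in a disc of radius $\Or(R)$, where $R=\eps^{-K}$ and $K\ge1$. Let $\mathcal N$ be the particle number in the concentric disc whose radius is larger by $R$. For the solution of Theorem~\ref{thm:neass},
\[
\nu_t(\mathcal N)-\omega(\mathcal N)=Q_N[F](t)+\Or(\eps^{N+1}R^2).
\]
Moreover $\partial_t\nu_t(\mathcal N)=\sum_x\nu_t(\gamma_{t,x}(\iu[h_x,\mathcal N]))$. Only sites near the boundary of the larger disc contribute, and these are far from the field. By Theorem~\ref{thm:neass}(i), the sum is $\omega(\LI\mathcal N)+\Or(\eps^\infty)=\Or(\eps^\infty)$. Hence $Q_N[F](t)$ varies by $\Or(\eps^{N+1}R^2)$ over any time interval of polynomial length in $1/\eps$.

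\smallskip
\emph{Step 2: the linear term.} Let $B$ be a static magnetic field supported in a disc of radius $R\ge1$, with $\sup|B|\le b\le1$. For static fields, each term of $\omega_j$ contains exactly $j$ factors $V$. Linearizing the Peierls phases in $\omega_1$ gives
\begin{equation}\label{eq:lin}
Q_N[B]=Q^{\mathrm{lin}}[B]+\Or(b^2R^2),
\end{equation}
where $Q^{\mathrm{lin}}$ is a linear functional on $C_c^\infty(\R^2)$.

We need an elementary fact. If $B$ is smooth, supported in $[-R,R]^2$, and has integral zero, then $B=\partial_1\alpha_2-\partial_2\alpha_1$, with $\alpha$ supported in the same square and
\begin{equation}\label{eq:prim}
\sup|\alpha|\le CR\sup|B| .
\end{equation}
Indeed, let $m(y^2)=\int B\,\di y^1$, and let $\eta(y^1)$ be a bump function in $[-R,R]$ of integral one and height $\Or(1/R)$. Then take $\alpha_1=-\eta\int_{-\infty}^{y^2}m$ and $\alpha_2=\int_{-\infty}^{y^1}(B-\eta m)$.

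Now fix $B\in C_c^\infty(\R^2)$ with integral zero. Apply Step~1, with $K=1$ and $N=3$, to the potential $\eps\vartheta(\eps t)\alpha$. This gives $Q_3[\eps B]=\Or(\eps^2)$. By \eqref{eq:lin}, $Q^{\mathrm{lin}}[B]=0$. Consequently there is a number $\sigma$ with $Q^{\mathrm{lin}}[B]=\sigma\int B$ for all $B\in C_c^\infty(\R^2)$.

\smallskip
\emph{Step 3: spreading the flux.} Let $F$ be as in the statement, and let $\Phi=\int_DB(t)$. Let $\tilde F$ equal $F$ over $D$ and zero elsewhere. It is smooth and closed for $|s-t|<\eps^{-1}$. Put $R=\eps^{-K}$ with $K\ge\max(M,1)$. By Theorem~\ref{thm:neass}(i) and the locality of the $\omega_j$, the left-hand side of \eqref{eq:streda} equals $Q_N[\tilde F](t)+\Or(\eps^{N+1}R^2)$.

Choose $\phi\in C_c^\infty((-1,1))$ with $|\phi|<1$ and $\phi(u)=u$ near $0$. Pull $\tilde F$ back by the map $s\mapsto t+\eps^{-1}\phi(\eps(s-t))$. The result is an admissible field. It equals $\tilde F$ near time $t$, and it equals the static magnetic field $\tilde B(t)$ for $s\ge t_1:=t+\eps^{-1}$.

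Let $B'$ be a smooth bump of flux $\Phi$, supported in the disc of radius $R$ concentric with $D$, with $\sup|B'|=\Or(|\Phi|R^{-2})=\Or(\eps)$. By \eqref{eq:prim}, $B'-\tilde B(t)$ has a primitive $\alpha=\Or(\eps R)$. Add $\di\big(\vartheta((s-t_1)/R)\,\alpha\big)$ to the field. It remains admissible, and it equals $B'$ from time $t_1+R$ on. Steps~1 and~2 give
\[
Q_N[\tilde F](t)=\sigma\Phi+\Or(\Phi^2R^{-2})+\Or(\eps^{N+1}R^2).
\]
Since $\Phi=\Or(\eps^{1-2M})$, choosing first $K$ and then $N$ large proves \eqref{eq:streda}.

For a periodic system, take for $\sF$ a static, compactly supported magnetic field of non-zero flux, so that $\Phi$ is of order $1/\eps$. Apply \eqref{eq:Jexp} with $N=1$ and $\sa=\eta(t)\zeta(y)\,\di t$, where $\int\eta=1$ and $\zeta=1$ near the support of $\sF$. It gives the time-averaged excess charge $c_1\Phi+\Or(1)$. Hence $\sigma=c_1$.
\end{proof}

\appendix

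\section{Inverse Liouvillian}\label{app:L}

The following construction comes from \cite{HW,BMNS}. Let $f$ be a real, even Schwartz function of integral one, whose Fourier transform is supported in $(-g,g)$. Put $f_1(s)=\int_s^\infty f$ for $s>0$ and $f_1(s)=-\int_{-\infty}^sf$ for $s<0$. Define
\[
\FF(O)=\int f(s)\,\tau_s(O)\,\di s,\qquad\II(O)=\int f_1(s)\,\tau_s(O)\,\di s .
\]
Integration by parts gives $\LI\II(O)=\FF(O)-O$, first for local $O$ and then, since the generator is closed, for all $O\in\Al$. We have $\tau_s(O)\Omega=\eu^{\iu sH_\omega}O\Omega$, so the gap implies $\FF(O)\Omega=\omega(O)\Omega$. This proves \eqref{eq:IF}.

\begin{lemma}\label{lem:words}
Let $w$ be a word with $n$ arguments. Let $r\ge1$, let $O_i\in\Al(x_i,r)$ have norm at most one, and put $D=\max_{i,k}|x_i-x_k|$. Then $\norm{w(O_1,\dots,O_n)}\le C$, and for every $q$
\[
\norm{w(O_1,\dots,O_n)}\le C_qD^{-q}\qquad\text{if }D\ge C_0r .
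\]
The constants do not depend on $r$, the $x_i$ or the $O_i$.
\end{lemma}

\begin{proof}
The first bound holds because $\II$ and $\FF$ are bounded. For the second, let $u\ge r$ and evaluate $w$ from the inside out. In each application of $\II$ or $\FF$, restrict the integral to $|s|\le u$, and replace $\tau_s$ by the truncated dynamics of \eqref{eq:LR} on a ball whose radius is larger by $(v+1)u$.

Commutators of observables with disjoint supports vanish. So, by induction, each truncated subword is either zero or supported within $\Or(u)$ of each of its points $x_i$. The total error is $\Or(u^{-\infty})$, by \eqref{eq:LR} and the decay of $f$ and $f_1$. The truncated word vanishes if $D\ge C_0u$, for a suitable $C_0$. Take $u=D/C_0$.
\end{proof}

\section{Covariant Poincar\'e lemma}\label{app:P}

The next statement is the abelian covariant Poincar\'e lemma \cite{BDK,BBH}. We give the usual descent argument; see \cite{Lu} for a lattice version.

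\begin{proposition}\label{prop:poincare}
Let $\alpha$ be a local form on $\R^{1+d}$ of degree $p\le d$, with $\di\alpha=0$ for all closed $\sF$. Then $\alpha=\sum_n\sF^n\wedge c_n+\di\beta$, with constant forms $c_n$ and a local form $\beta$.
\end{proposition}

\begin{proof}
In this proof, ``local'' means polynomial, with constant coefficients, in the derivatives of the indicated arguments. Forms of negative degree are zero.

We start with a preliminary fact. Let a closed local form of degree at most $d$ be linear in an \emph{unconstrained} field $u=(u^i)$, and let it possibly depend on other arguments. Then it is the differential of a local form of the same kind. Indeed, by the Leibniz rule, a local function linear in $u$ can be written uniquely as $\sum_{\gamma}\partial^\gamma(u^iN_{i,\gamma})$, with $N_{i,\gamma}$ local in the other arguments. In this representation $\di$ is the Koszul differential $\di z^\mu\partial_\mu$ on forms with coefficients in a free $\R[\partial_0,\dots,\partial_d]$-module. The Koszul complex is exact below the top degree.

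By scaling and polarization, it suffices to treat $\alpha$ multilinear in closed two-forms $\sF_1,\dots,\sF_n$. We show by induction on $n$ that $\alpha=\sF_1\wedge\dots\wedge\sF_n\wedge c+\di\beta$. For $n=0$, $\alpha$ is constant.

For $n\ge1$, write $\sF_n=\di\sA$ and suppress the other arguments. The preliminary fact gives $\alpha=\di\beta(\sA)$. For a function $\chi$, the form $\beta(\di\chi)$ is closed, so it equals $\di\xi(\chi)$ with $\xi$ local. Separating the term without derivatives of $\chi$, write
\[
\xi(\chi)=\chi\,\eta+\beta'(\di\chi).
\]
Here $\eta$ is local in $\sF_1,\dots,\sF_{n-1}$, and $\beta'$ is local and linear in a one-form. Taking $\chi=1$ shows $\di\eta=0$. Therefore
\[
\beta''(\sA):=\beta(\sA)-\di\beta'(\sA)-\sA\wedge\eta
\]
vanishes when $\sA$ is a gradient.

To evaluate $\beta''$ at a point, we may thus put $\sA$ in the space-time radial gauge about that point. There its derivatives are fixed linear combinations of derivatives of $\sF_n$. So $\beta''$ is local in $\sF_1,\dots,\sF_n$, and $\alpha=\sF_n\wedge\eta+\di\beta''$. Apply the induction hypothesis to $\eta$ and use $\sF_n\wedge\di\beta'''=\di(\sF_n\wedge\beta''')$.
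\end{proof}

\begin{thebibliography}{99}

\bibitem{BDF} S.~Bachmann, W.~De Roeck, M.~Fraas, \emph{The adiabatic theorem and linear response theory for extended quantum systems}, Commun. Math. Phys. \textbf{361} (2018).

\bibitem{BDFL} S.~Bachmann, W.~De Roeck, M.~Fraas, M.~Lange, \emph{Exactness of linear response in the quantum Hall effect}, Ann. Henri Poincar\'e \textbf{22} (2021).

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, R.~Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Commun. Math. Phys. \textbf{309} (2012).

\bibitem{BBH} G.~Barnich, F.~Brandt, M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. \textbf{338} (2000).

\bibitem{BDK} F.~Brandt, N.~Dragon, M.~Kreuzer, \emph{Completeness and nontriviality of the solutions of the consistency conditions}, Nucl. Phys. B \textbf{332} (1990).

\bibitem{CH} S.~Coleman, B.~Hill, \emph{No more corrections to the topological mass term in QED$_3$}, Phys. Lett. B \textbf{159} (1985).

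\bibitem{CPT} H.~Cornean, G.~Peluso, M.~H.~Thorn, \emph{Almost invariant subspaces in the topologically non-trivial setting: a pedestrian approach}, arXiv:2610.16393.

\bibitem{Fr} J.~Fr\"ohlich, \emph{Gauge invariance and anomalies in condensed matter physics}, arXiv:2303.14741.

\bibitem{FK} J.~Fr\"ohlich, T.~Kerler, \emph{Universality in quantum Hall systems}, Nucl. Phys. B \textbf{354} (1991).

\bibitem{FS} J.~Fr\"ohlich, U.~M.~Studer, \emph{Gauge invariance and current algebra in nonrelativistic many-body theory}, Rev. Mod. Phys. \textbf{65} (1993).

\bibitem{HM} M.~B.~Hastings, S.~Michalakis, \emph{Quantization of Hall conductance for interacting electrons on a torus}, Commun. Math. Phys. \textbf{334} (2015).

\bibitem{HW} M.~B.~Hastings, X.-G.~Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B \textbf{72} (2005).

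\bibitem{HT} J.~Henheik, S.~Teufel, \emph{Adiabatic theorem in the thermodynamic limit: systems with a gap in the bulk}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{KaSo} A.~Kapustin, N.~Sopenko, \emph{Hall conductance and the statistics of flux insertions in gapped interacting lattice systems}, J. Math. Phys. \textbf{61} (2020).

\bibitem{Ki} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys. \textbf{321} (2006).

\bibitem{KS} M.~Klein, R.~Seiler, \emph{Power-law corrections to the Kubo formula vanish in quantum Hall systems}, Commun. Math. Phys. \textbf{128} (1990).

\bibitem{La} R.~B.~Laughlin, \emph{Quantized Hall conductivity in two dimensions}, Phys. Rev. B \textbf{23} (1981).

\bibitem{LR} E.~H.~Lieb, D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972).

\bibitem{Lu} M.~L\"uscher, \emph{Topology and the axial anomaly in abelian lattice gauge theories}, Nucl. Phys. B \textbf{538} (1999).

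\bibitem{MMMTW} G.~Marcelli, T.~Miyao, D.~Monaco, S.~Teufel, M.~Wesle, \emph{The colored Hofstadter butterfly as a many-body quantum Hall phase diagram}, arXiv:2606.26256.

\bibitem{MM} G.~Marcelli, D.~Monaco, \emph{Purely linear response of the quantum Hall current to space-adiabatic perturbations}, Lett. Math. Phys. \textbf{112} (2022); arXiv:2112.03071.

\bibitem{MT} D.~Monaco, S.~Teufel, \emph{Adiabatic currents for interacting electrons on a lattice}, arXiv:1707.01852.

\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young, \emph{Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. \textbf{717} (2018).

\bibitem{Ne} G.~Nenciu, \emph{Dynamics of band electrons in electric and magnetic fields: rigorous justification of the effective Hamiltonians}, Rev. Mod. Phys. \textbf{63} (1991).

\bibitem{PST} G.~Panati, H.~Spohn, S.~Teufel, \emph{Effective dynamics for Bloch electrons: Peierls substitution and beyond}, Commun. Math. Phys. \textbf{242} (2003).

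\bibitem{St} P.~St\v{r}eda, \emph{Theory of quantised Hall conductivity in two dimensions}, J. Phys. C \textbf{15} (1982).

\bibitem{Te} S.~Teufel, \emph{Non-equilibrium almost-stationary states and linear response for gapped quantum systems}, Commun. Math. Phys. \textbf{373} (2020).

\bibitem{WMMMT} M.~Wesle, G.~Marcelli, T.~Miyao, D.~Monaco, S.~Teufel, \emph{Near linearity of the macroscopic Hall current response in infinitely extended gapped fermion systems}, arXiv:2411.06967.

\bibitem{Wi} E.~Witten, \emph{The Chern--Simons function and the quantum Hall effect}, arXiv:2609.21182.

\end{thebibliography}

\end{document}
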